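\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\pad}{\mathtt{\#}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title[The Cobham--Semenov theorem for abstract numeration systems]{The Cobham--Semenov theorem for abstract numeration systems and multidimensional substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobham's theorem of 1969, extended to all dimensions by Semenov in 1977, says that a subset of $\NN^d$ recognized by finite automata in two multiplicatively independent integer bases is definable in Presburger arithmetic. For $d=1$, Durand proved in 2011 that the two bases may be replaced by arbitrary substitutions. For $d\ge2$, the theorem has been extended to Pisot numeration systems, by arguments that require addition to be recognizable. We prove it in every dimension for all abstract numeration systems of exponential growth, with no assumption on addition, and with a possibly different system on each coordinate. In particular, a $d$-dimensional word generated by two rectangular morphisms of variable shape, whose growth rates in each direction are multiplicatively independent, is definable in Presburger arithmetic. The morphisms need not be primitive.
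\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ and $d\ge1$. A set $X\subseteq\NN^d$ is \emph{$k$-recognizable} if a finite automaton, reading the base-$k$ expansions of the $d$ coordinates in parallel, accepts exactly the points of $X$. Two real numbers $\alpha,\beta>1$ are \emph{multiplicatively independent} if $\log\alpha/\log\beta$ is irrational.

\begin{theo}[Cobham--Semenov theorem \cite{Cobham,Semenov}]\label{th:CS}
Let $k,l\ge2$ be multiplicatively independent integers. A subset of $\NN^d$ is both $k$-recognizable and $l$-recognizable if and only if it is definable in the Presburger arithmetic $\langle\NN;=,+\rangle$.
\end{theo}

For $d=1$ the definable sets are the ultimately periodic ones. Theorem~\ref{th:CS} is the main reason why Presburger definability is regarded as the right notion of periodicity in higher dimensions. Durand and Rigo \cite{DR} adopted it for this reason when they extended the Morse--Hedlund theorem to $\ZZ^d$.

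Much work has gone into replacing the integer bases in Theorem~\ref{th:CS} by more general numeration systems; see the survey \cite{DRsurvey}. The natural setting is that of the \emph{abstract numeration systems} of Lecomte and Rigo \cite{LR}, in which the integer $x$ is represented by the $(x+1)$-th word of a regular language. Recognizable sets then correspond to morphic words, both in dimension one \cite{RM} and in higher dimensions \cite{CKR}. For $d=1$ the problem was settled by Durand \cite{Durand}. For $d\ge2$, the most general result we know of is that of B\`es \cite{Bes}, which follows work of Point and Bruy\`ere \cite{PB} and treats two linear numeration systems attached to Pisot numbers.

The restriction to Pisot numbers comes from the method. The logical proofs of Theorem~\ref{th:CS} \cite{Muchnik,MV} reduce dimension $d$ to dimension one by means of first order formulas that use addition. This is legitimate only if the graph of addition is recognizable, which already fails for some positional systems \cite{Frougny}. We prove the theorem without this hypothesis.

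\begin{theo}\label{th:main}
Let $S_1,\dots,S_d$ and $T_1,\dots,T_d$ be abstract numeration systems of exponential growth. Suppose that, for each $i$, the growth rates of $S_i$ and $T_i$ are multiplicatively independent. Then every subset of $\NN^d$ that is both $(S_1,\dots,S_d)$-recognizable and $(T_1,\dots,T_d)$-recognizable is definable in $\langle\NN;=,+\rangle$.
\end{theo}

The central case is that of a single pair of systems, $S_i=S$ and $T_i=T$. It contains the theorems of Semenov and B\`es, and it applies to any two positional systems with regular languages and independent growth rates. In terms of substitutions, Theorem~\ref{th:main} gives the $d$-dimensional form of Durand's theorem.

\begin{coro}\label{co:morphic}
Let $U\in A^{\NN^d}$ be both $(\alpha_1,\dots,\alpha_d)$-morphic and $(\beta_1,\dots,\beta_d)$-morphic, where $\alpha_i,\beta_i>1$ are multiplicatively independent for each $i$. Then, for every letter $c\in A$, the set $U^{-1}(c)$ is definable in $\langle\NN;=,+\rangle$.
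\end{coro}

The proof takes Durand's theorem as its starting point and has three steps. First, using only the order of $\NN$, we show that a set recognizable in both systems contains an infinite arithmetic progression as soon as it has points far from all coordinate hyperplanes. Second, we show that the set is ultimately periodic along all lines parallel to such a progression, with one common period. Third, an automaton has finitely many states, and this limits the number of different periods that can be needed. We thus obtain a local periodicity property, and an argument of Muchnik \cite{Muchnik} concludes.

Section~\ref{sec:frame} contains the definitions and the results that we quote. Section~\ref{sec:ex} illustrates the hypotheses and the difficulties. The first step is carried out in Section~\ref{sec:rays}. In Section~\ref{sec:proof} we carry out the other two, first for a single pair of systems, and then deduce the general case. Related works are discussed in Section~\ref{sec:related}.

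\section{The framework}\label{sec:frame}

We identify a set $X\subseteq\NN^d$ with its characteristic function. We write $\|x\|=\max_i|x_i|$ and $\B(x,K)=\{y\in\ZZ^d\mid\|y-x\|\le K\}$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

The word \emph{definable} always refers to first order definability in $\langle\NN;=,+\rangle$. A \emph{section} of $X$ is a subset of $\NN^{d-1}$ obtained by fixing the value of one coordinate. For $v\ne0$, the set $X$ is \emph{$v$-periodic inside} $C\subseteq\NN^d$ if $X(y)=X(y+v)$ whenever $y$ and $y+v$ both lie in $C$.

\begin{defi}
An \emph{abstract numeration system} $S$ is an infinite regular language $L$ over a totally ordered finite alphabet. The words of $L$ are ordered by length, and then lexicographically. For $x\in\NN$, the $(x+1)$-th word is denoted by $\rep_S(x)$.
\end{defi}

Let $\pad$ be a new letter, smaller than all the others, and let $G(N)$ be the number of words of length $N$ in $\pad^*L$. In lexicographic order, these words represent the integers $0,1,\dots,G(N)-1$.

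We use the classical description of counting sequences due to Berstel and Soittola; see \cite[Chapter~8]{BR}.

\begin{theo}\label{th:soittola}
Let $r_n$ be the number of words of length $n$ in a regular language, or a finite sum of such numbers. There is $e\ge1$ such that, on each residue class modulo $e$, either $r_n$ is ultimately zero or
$$r_n=\Pi(n)\rho^n+\mathcal O(\rho_0^n).$$
Here $0<\rho_0<\rho$, the number $\rho$ is algebraic, and $\Pi$ is a non-zero polynomial with real algebraic coefficients. These data depend on the residue class.
\end{theo}

Since $G$ is non-decreasing, it follows that
\begin{equation}\label{eq:growth}
G(N)\asymp N^k\alpha^N\qquad(N\to\infty)
\end{equation}
for some integer $k\ge0$ and some algebraic number $\alpha\ge1$. We call $\alpha$ the \emph{growth rate} of $S$. The system has \emph{exponential growth} if $\alpha>1$. From now on, all systems have exponential growth.

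\begin{defi}
Given systems $S_1,\dots,S_d$, a \emph{padded representation} of $x\in\NN^d$ is a tuple of words of equal length whose $i$-th component lies in $\pad^*\rep_{S_i}(x_i)$. It is read as one word over the product alphabet. A set $X\subseteq\NN^d$ is \emph{$(S_1,\dots,S_d)$-recognizable} if the padded representations of its points form a regular language. When all the $S_i$ equal $S$, we say \emph{$S$-recognizable}.
\end{defi}

Fix pairs $(S_i,T_i)$ as in Theorem~\ref{th:main}. We consider relations among finitely many integer variables, each of which has a \emph{sort} $i\in\{1,\dots,d\}$. Such a relation is \emph{doubly recognizable} if it is recognizable when every variable of sort $i$ is written in $S_i$, and also when every variable of sort $i$ is written in $T_i$. A function is doubly recognizable if its graph is. We use the following standard facts freely.
\begin{itemize}
\item Doubly recognizable relations are closed under Boolean operations and under quantification \cite{BHMV,KN}.
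\item The order between two variables of the same sort is doubly recognizable. Hence so are the constants and the translations by fixed vectors.
\item Arithmetic progressions in $\NN$ are doubly recognizable \cite{LR}.
\end{itemize}
Addition of two variables is not available.

A \emph{$d$-dimensional morphism} $\mu$ assigns to each letter $c$ of a finite alphabet a non-empty rectangular array $\mu(c)$. It can be applied to an array $W$ if, for each $i$, the $i$-th side length of $\mu(W(x))$ depends only on $x_i$. The array $\mu(W)$ is then obtained by replacing each letter with its image. Suppose that $\mu(a)$ has the letter $a$ at the origin, that all the iterates $\mu^n(a)$ are defined, and that the $i$-th side length of $\mu^n(a)$ is $\alpha_i^{n+o(n)}$ with $\alpha_i>1$. The iterates then converge to a word indexed by $\NN^d$. The letter-to-letter images of such a word are called \emph{$(\alpha_1,\dots,\alpha_d)$-morphic}. The shape-symmetric words of \cite{CKR} with exponential growth are examples.

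Our proof rests on two deep results. Call a sequence \emph{$\alpha$-substitutive} if it is a letter-to-letter image of the fixed point $\lim_n\varphi^n(a)$ of a non-erasing substitution $\varphi$, where every letter occurs in the fixed point and the incidence matrix of $\varphi$ has spectral radius $\alpha$.

\begin{theo}[Durand \cite{Durand}]\label{th:durand}
Let $\alpha,\beta>1$ be multiplicatively independent. A sequence that is both $\alpha$-substitutive and $\beta$-substitutive is ultimately periodic.
\end{theo}

In \cite{Durand}, $\alpha$ and $\beta$ are Perron numbers. This can always be arranged by replacing the substitutions with suitable powers.

\begin{theo}[Baker {\cite[Chapter~3]{Baker}}]\label{th:baker}
Let $\alpha,\beta,\gamma$ be positive real algebraic numbers. There is $c>0$ such that, for all integers $n,m\ge2$, the number $\log\gamma+n\log\alpha-m\log\beta$ is either zero or at least $\max(n,m)^{-c}$ in absolute value.
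\end{theo}

We end this section with the geometric form in which automata will be used. Fix a system $S$ with language $L$, and let $\mathcal A$ be the minimal automaton of $\pad^*L$. For a state $s$, let $\lambda_n(s)$ be the number of words of length $n$ accepted from $s$.

\begin{defi}
Two integers belong to the same \emph{cell of level $n$} if their representations, padded to a common length $N\ge n$, have the same prefix of length $N-n$. A \emph{box of level $n$} is a product of $d$ cells of level $n$. A point $x\in\NN^d$ is \emph{$(n,R)$-inner} if $\B(x,R)$ is contained in a box of level $n$.
\end{defi}

The cells of level $n$ are intervals, and they partition $\NN$. If the prefix of a cell leads $\mathcal A$ to the state $s$, we say that the cell has state $s$. Its length is then $\lambda_n(s)$. In particular, the boxes of a given level have bounded diameter.

Suppose that finitely many $S$-recognizable subsets of $\NN^d$ are given, each with its minimal automaton. The \emph{type} of a box, relative to these sets, consists of the states of its $d$ cells and of the states that these automata reach after reading the $d$ prefixes, padded to a common length. In a cell of state $s$, the $j$-th integer ends with the $j$-th word of length $n$ accepted from $s$. This gives the following basic property.

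\medskip
\noindent\textbf{(T)} \emph{The number of types is bounded independently of the level. Two boxes with the same level and the same type are translates of each other, and the translation preserves membership in each of the given sets.}

\section{Guiding examples}\label{sec:ex}

\begin{exam}[The hypotheses]
The set $\{2^n\mid n\in\NN\}\times\NN$ is recognizable in the bases $(2,2)$ and in the bases $(2,3)$, but it is not definable. So independence is needed in every coordinate.

If addition is recognizable in both $S$ and $T$, then every definable set is recognizable in both, and Theorem~\ref{th:main} becomes an equivalence. In general there is no converse, since the graph of addition is definable but need not be recognizable.
\end{exam}

\begin{exam}[Unequal cells]
Consider the system whose language is
$$(\varepsilon\cup\{1,2\}\{0,1,2\}^*)\,(\varepsilon\cup3\{0,1\}^*).$$
It corresponds to the substitution $a\mapsto aaab$, $b\mapsto bb$ and has growth rate $3$. Its cells of level $n$ have length $2\cdot3^n-2^n$ or $2^n$, and there are arbitrarily long runs of short cells. A cube of side $3^n$ may therefore meet a number of boxes of level $n$ that grows with $n$. Unlike in an integer base, we cannot describe all such cubes by a bounded list of types. We shall work only with inner points.
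\end{exam}

\begin{exam}[Unbounded periods]\label{ex:toeplitz}
Let $\nu$ be the $2$-adic valuation and put
$$X=\{(x,y)\mid 1\le x<y\le x+2^{\nu(x)}\}.$$
This set is $2$-recognizable. Its sections are finite and its two projections are cofinite. It is also periodic along each line $y=x+w$ with $w\ge1$. However, the least period along that line is $2^{\lceil\log_2w\rceil}$, which is unbounded, so $X$ is not definable. Proposition~\ref{pr:periods} will exclude this behaviour for doubly recognizable sets.
\end{exam}

\section{Rays in doubly recognizable sets}\label{sec:rays}

We first translate Theorem~\ref{th:durand} into the language of numeration systems. The construction is classical \cite{RM,CN}, and its effect on growth rates is studied in \cite{CLR}. We include it for completeness.

\begin{prop}\label{pr:dimone}
Every doubly recognizable subset of $\NN$ is ultimately periodic.
\end{prop}

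\begin{proof}
Let $X\subseteq\NN$ be $S$-recognizable, where $S$ has language $L$ and growth rate $\alpha$. By Theorem~\ref{th:durand}, it suffices to show that the characteristic sequence of $X$ is $\alpha^e$-substitutive for some $e\ge1$.

Take the product of the complete minimal automata of $\pad^*L$ and of $\pad^*\rep_S(X)$. Its initial state $q_0$ is fixed by $\pad$. Let $\sigma(q)$ be the list of the successors of the state $q$, in the order of the letters. Thus $\sigma(q_0)$ begins with $q_0$. Put $g(q)=1$ if $q$ is accepting for both languages, put $g(q)=0$ if it is accepting for $\pad^*L$ only, and let $g(q)$ be the empty word otherwise. Then $g\sigma^n(q_0)$ is the prefix of length $G(n)$ of the characteristic sequence of $X$.

By Dickson's lemma, the sequence of vectors $(|g\sigma^n(q)|)_q$ has a non-decreasing subsequence. Hence there are $n_0$ and $e\ge1$ such that $h=g\sigma^{n_0}$ and $\tau=\sigma^e$ have the following properties. For every $q$ we have $|h(q)|\le|h\tau(q)|$, and these two lengths vanish simultaneously. Moreover, $0<|h(q_0)|<|h\tau(q_0)|$.

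Introduce letters $(q,i)$ for $1\le i\le|h(q)|$, and put $\iota(q)=(q,1)\cdots(q,|h(q)|)$. Cut the word $\iota\tau(q)$ into $|h(q)|$ non-empty pieces, and let $\varphi(q,i)$ be the $i$-th piece. For $q=q_0$, take a first piece of length at least $2$. Then $\varphi$ is non-erasing and $\varphi\iota=\iota\tau$. It has a fixed point beginning with the letter $a=(q_0,1)$.

Send $(q,i)$ to the $i$-th letter of $h(q)$. This maps $\varphi^j\iota(q_0)$ to $h\tau^j(q_0)$, so it maps the fixed point to the characteristic sequence of $X$. Finally, $a$ is a prefix of $\iota(q_0)$, which is a prefix of $\varphi^{j_0}(a)$ for some $j_0$. Therefore
$$|\varphi^j(a)|\le G(n_0+ej)\le|\varphi^{j+j_0}(a)|.$$
So the restriction of $\varphi$ to the letters occurring in the fixed point has spectral radius $\alpha^e$.
\end{proof}

\begin{defi}
A \emph{ray} is a set $\{a+tb\mid t\in\NN\}\subseteq\NN^d$ where all the coordinates of $b$ are positive. A \emph{chain} is the set of terms of a sequence $z^{(0)},z^{(1)},\dots$ that is strictly increasing in every coordinate. A set is \emph{deep} if it contains points $x$ with $\min_ix_i$ arbitrarily large.
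\end{defi}

\begin{lemma}\label{le:chain}
Every doubly recognizable chain contains a doubly recognizable ray.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:dimone}, each projection of the chain is an infinite ultimately periodic set. The $i$-th projection is enumerated in increasing order by $(z_i^{(k)})_k$. Hence there are $k_0$, $m\ge1$ and a vector $b$ with positive coordinates such that $z^{(k+m)}=z^{(k)}+b$ for all $k\ge k_0$. The ray $\{z^{(k_0)}+tb\mid t\in\NN\}$ consists of the points of the chain whose first coordinate lies in $z_1^{(k_0)}+b_1\NN$. It is therefore doubly recognizable.
\end{proof}

\begin{lemma}\label{le:deep}
Suppose that all the coordinates have the same sort. Then every deep doubly recognizable set $Z\subseteq\NN^d$ contains a doubly recognizable ray.
\end{lemma}

\begin{proof}
For $y\in\NN$, let $f(y)$ be the lexicographically least point of $Z$ whose coordinates are all at least $y$. The function $f$ is doubly recognizable, and each coordinate $f_i(y)$ tends to infinity with $y$. Put $Y_0=\NN$ and
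$$Y_i=\{y\in Y_{i-1}\mid f_i(y)<f_i(y')\text{ for all }y'\in Y_{i-1}\text{ with }y'>y\}$$
for $i=1,\dots,d$. These sets are doubly recognizable.

They are also infinite. Indeed, if $Y_{i-1}$ is infinite, then on each of its tails $f_i$ attains its minimum at finitely many points, and the last of them belongs to $Y_i$. Thus $f(Y_d)\subseteq Z$ is a doubly recognizable chain, and Lemma~\ref{le:chain} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In the first three subsections, all the coordinates are written in the same pair of systems $S$ and $T$. Their growth rates $\alpha,\beta>1$ are multiplicatively independent, and $d\ge2$. Unless otherwise stated, cells and boxes are those of $S$.

\subsection{Two counting lemmas}

\begin{lemma}\label{le:cells}
There is a constant $C\ge1$ such that, for every level $n$:
\begin{enumerate}
\item for all large enough $x$, at most $Cx\alpha^{-n}$ cells of level $n$ meet $[0,x]$;
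\item the union of the cells of level $n$ of length greater than $C\alpha^n$ has density zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We only consider states $s$ of $\mathcal A$ from which some word is accepted. Let $\pi_s(M)$ be the number of words of length $M$ leading from the initial state to $s$. The interval $[0,G(N))$ contains at most $\pi_s(N-n)$ cells of level $n$ and state $s$. Moreover,
\begin{equation}\label{eq:pilambda}
\pi_s(M)\,\lambda_n(s)\le G(M+n)\qquad\text{for all }M,n\ge0 .
\end{equation}
Given $x$, let $N$ be least with $x<G(N)$. By \eqref{eq:growth}, we have $G(N)=\mathcal O(x)$.

Apply \eqref{eq:pilambda} with one fixed length for which some word is accepted from $s$. This gives $\pi_s(M)=\mathcal O(G(M))$. By \eqref{eq:growth}, $G(N-n)=\mathcal O(\alpha^{-n}G(N))$ when $N-n$ is large, with a constant independent of $n$. This proves (1).

If $\pi_s(M)=o(G(M))$, then the cells of level $n$ and state $s$ cover a set of density zero. Otherwise there is $c_s>0$ such that $\pi_s(M)\ge c_sG(M)$ for infinitely many $M$. Letting $M$ tend to infinity through these values in \eqref{eq:pilambda}, we get
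$$\lambda_n(s)\le c_s^{-1}\limsup_{M\to\infty}\frac{G(M+n)}{G(M)}=\mathcal O(\alpha^n),$$
uniformly in $n$. This proves (2).
\end{proof}

\begin{lemma}\label{le:inner}
Let $c,b\in\ZZ^d$, where the coordinates of $b$ are positive, and let $R\ge1$ be an integer. If $\alpha^n\ge8dC\|b\|R$, then the set of $t\in\NN$ such that $c+tb$ is $(n,R)$-inner has lower density at least $1/2$.
\end{lemma}

\begin{proof}
Let $\tau$ be large. Apart from a bounded number of $t$, the points $c+tb$ with $t\le\tau$ have all their coordinates in $[0,2\|b\|\tau]$. This interval meets at most $2C\|b\|\tau\alpha^{-n}$ cells of level $n$. Each cell has at most $2R$ elements $y$ such that $[y-R,y+R]$ is not contained in it. A given value of a given coordinate comes from at most one $t$. So at most $4dC\|b\|R\alpha^{-n}\tau+\mathcal O(1)\le\tau/2+\mathcal O(1)$ of these points fail to be inner.
\end{proof}

\subsection{A common period along parallel lines}

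Let $X\subseteq\NN^d$ be doubly recognizable, and let $\ell=\{a+tb\mid t\in\NN\}$ be a doubly recognizable ray. For $w\in\ZZ^d$ and large $t$, put
$$X_w(t)=X(a+w+tb).$$
The set $\{y_1\mid y\in\ell,\ y+w\in X\}$ is doubly recognizable. By Proposition~\ref{pr:dimone}, the sequence $X_w$ is ultimately periodic. Let $p(w)$ be its least ultimate period. The following proposition is the heart of the proof.

\begin{prop}\label{pr:periods}
The periods $p(w)$, $w\in\ZZ^d$, are bounded.
\end{prop}

\begin{proof}
Every $x\in\ZZ^d$ can be written uniquely as $x=a+w(x)+t(x)b$, with $t(x)\in\ZZ$ and with the first coordinate of $w(x)$ in $[0,b_1)$. Since $p(w+b)=p(w)$, it suffices to bound $p$ on each of the finitely many sets
$$W=\{w\in\ZZ^d\mid w_1=r_0,\ \epsilon_iw_i\ge0\text{ for }2\le i\le d\},$$
where $0\le r_0<b_1$ and $\epsilon_i=\pm1$. Suppose that $p$ is unbounded on one of them.

Compare vectors having the same first coordinate by the lexicographic order $\prec$ of $(\epsilon_2w_2,\dots,\epsilon_dw_d)$. This order is invariant under translation, and it well-orders $W$. The set
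\begin{align*}
D&=\{x\in\NN^d\mid t(x)\ge0,\ w(x)\in W\}\\
&=\{x\in\NN^d\mid\exists y\in\ell:\ x_1=y_1+r_0\text{ and }\epsilon_i(x_i-y_i)\ge0\text{ for }2\le i\le d\}
\end{align*}
is doubly recognizable. We take types relative to the two sets $X$ and $D$, and we let $Q$ bound their number.

Let $P$ be a positive integer. Let $w$ be the $\prec$-least element of $W$ with $p(w)>P$, and put $p=p(w)$. Below, the constants $\kappa_1,\kappa_2,\dots$ do not depend on $P$.

Call a point $x$ \emph{marked} if $x\in D$ and the word
$$X(x)\,X(x+b)\cdots X(x+(2p-1)b)$$
has no period less than or equal to $P$. If $w'\in W$ and $w'\prec w$, then $p(w')\le P$, so $a+w'+tb$ is not marked for large $t$. On the other hand, $a+w+tb$ is marked for all large $t$. Indeed, its word has length $2p$ and period $p$. If it also had a period $p'\le P$, then it would have period $\gcd(p,p')$ by the theorem of Fine and Wilf \cite{FW}. This would be an ultimate period of $X_w$ smaller than $p$.

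\medskip
\noindent\emph{Step 1: boxes of the same type along the line differ by multiples of $pb$.}
Put $R=2p\|b\|$, and let $n$ be the least integer with $\alpha^n\ge8dC\|b\|R$. Then
\begin{equation}\label{eq:scale}
p\le\alpha^n\le\kappa_1p .
\end{equation}
The boxes of level $n$ have bounded diameter. So, on the box containing $a+w+tb$, the function $w(\cdot)$ takes its values in a finite set independent of $t$, and $t(\cdot)-t$ is bounded. Hence there is $t_0$ such that, for $t\ge t_0$, this box $B$ has the following properties:
\begin{enumerate}
\item[(i)] the point $a+w+tb$ is marked, and no marked point $y\in B$ has $w(y)\prec w$;
\item[(ii)] for every $y\in B$, the sequence $X_w$ is $p$-periodic from the index $t(y)$ on.
\end{enumerate}

Let $x=a+w+tb$ and $x'=a+w+t'b$ be $(n,R)$-inner, with $t,t'\ge t_0$. Suppose that their boxes $B$ and $B'$ have the same type, and write $B'=B+u$. We claim that
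\begin{equation}\label{eq:multiple}
u\in\ZZ\,pb .
\end{equation}
The points $x+jb$ with $0\le j<2p$ lie in $B$. By (T), the point $x+u\in B'$ lies in $D$ and has the same word as $x$. So it is marked. In the same way, $x'-u\in B$ is marked.

Since $x$ and $x+u$ both lie in $D$, we can write $u=kb+\delta$ with $k\in\ZZ$ and $\delta_1=0$. Then $w(x+u)=w+\delta$ and $w(x'-u)=w-\delta$. By (i), neither of these vectors precedes $w$. Hence $\delta=0$.

It follows that $X_w(t+j)=X_w(t+k+j)$ for $0\le j<2p$. By (ii), both $t$ and $t+k$ lie in the periodic part of $X_w$. As $p$ is the least period, it divides $k$. This proves \eqref{eq:multiple}.

\medskip
\noindent\emph{Step 2: a small multiple of $p$ is a sum of boundedly many cell lengths.}
Let $\tau$ be large. By Lemmas~\ref{le:inner} and~\ref{le:cells}(2), there are at least $\tau/3$ integers $t\in[t_0,\tau]$ such that $a+w+tb$ is $(n,R)$-inner and its first coordinate lies in a cell of length at most $C\alpha^n$. For at least $\tau/(3Q)$ of them, the boxes have the same type. The corresponding first coordinates are distinct, so they occupy $M\ge\tau/(3QC\alpha^n)$ cells.

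Let $y_1<\dots<y_M\le2\|b\|\tau$ be the left endpoints of these cells. By \eqref{eq:multiple}, they are all congruent modulo $p$. Let $m_j$ be the number of cells of level $n$ in $[y_j,y_{j+1})$. By Lemma~\ref{le:cells}(1),
$$\sum_{j=1}^{M-1}\bigl(m_j+(y_{j+1}-y_j)\alpha^{-n}\bigr)\le2\|b\|(C+1)\,\tau\alpha^{-n}.$$
For large $\tau$ we have $M-1\ge\tau/(4QC\alpha^n)$. So one term of the sum is at most $\kappa_2=8\|b\|QC(C+1)$. For this term, $y_{j+1}-y_j$ is a sum of at most $\kappa_2$ cell lengths, and it is at most $\kappa_1\kappa_2p$ by \eqref{eq:scale}. We have thus found integers $k_s\ge0$ and $f$ such that
\begin{equation}\label{eq:S}
\sum_sk_s\lambda_n(s)=fp,\qquad\sum_sk_s\le\kappa_3,\qquad1\le f\le\kappa_3 .
\end{equation}

\medskip
\noindent\emph{Step 3: comparison of the two systems.}
The choice of $w$ and $p$ did not involve the system $S$. So Steps 1 and 2 apply equally to $T$, whose cell lengths we denote by $\lambda'_m(s)$. They give a level $m$ with $p\le\beta^m\le\kappa_4p$, and integers $k'_s\ge0$ and $f'$ such that
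\begin{equation}\label{eq:T}
\sum_sk'_s\lambda'_m(s)=f'p,\qquad\sum_sk'_s\le\kappa_4,\qquad1\le f'\le\kappa_4 .
\end{equation}

Now let $P$ tend to infinity. Then $p$, $n$ and $m$ tend to infinity, with $m\asymp n$. After passing to a subsequence, the integers $k_s$, $k'_s$, $f$ and $f'$ are constant. The left-hand sides of \eqref{eq:S} and \eqref{eq:T} are then terms of two fixed sequences $r_n$ and $r'_m$, to which Theorem~\ref{th:soittola} applies. We may also assume that $n$ and $m$ stay in fixed residue classes for the moduli given by that theorem.

Along our subsequence we have $r_n\asymp\alpha^n$ and $r'_m\asymp\beta^m$. Consequently
$$r_n=c\,\alpha^n+\mathcal O(\alpha_0^n),\qquad r'_m=c'\beta^m+\mathcal O(\beta_0^m),$$
where $0<\alpha_0<\alpha$, $0<\beta_0<\beta$, and $c,c'$ are positive algebraic numbers. Since $f'r_n=fr'_m$, the algebraic number $\gamma=f'c/(fc')$ satisfies
$$\log\gamma+n\log\alpha-m\log\beta=\mathcal O(\theta^n)$$
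for some $\theta<1$. By Theorem~\ref{th:baker}, the left-hand side vanishes for all large $n$ in the subsequence. Two such equalities, with different values of $n$, show that $\log\alpha/\log\beta$ is rational. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} for a single pair of systems}

We now show that finitely many local periods suffice away from the coordinate hyperplanes.

\begin{prop}\label{pr:local}
Let $X\subseteq\NN^d$ be doubly recognizable. There is a finite set $V$ of vectors with positive coordinates having the following property. For every $K$ there is $H\ge K$ such that, whenever $\min_ix_i\ge H$, the set $X$ is $v$-periodic inside $\B(x,K)$ for some $v\in V$.
\end{prop}

\begin{proof}
For a finite set $V$ and an integer $K$, let $Z(V,K)$ be the set of points $x$ with $\min_ix_i\ge K$ such that $X$ is $v$-periodic inside $\B(x,K)$ for no $v\in V$. This set is doubly recognizable, because it is described by finitely many translates of $X$. Suppose that the proposition fails. Then for every $V$ there is $K\ge1$ such that $Z(V,K)$ is deep.

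Let $Q$ bound the number of types relative to $X$. We construct rays $\ell_j$ and vectors $v_j$ for $1\le j\le Q+1$. Given $v_1,\dots,v_{j-1}$, choose $K_j\ge1$ such that
$$Z_j=Z(\{v_1,\dots,v_{j-1}\},K_j)$$
is deep. By Lemma~\ref{le:deep}, $Z_j$ contains a doubly recognizable ray $\ell_j=\{a^{(j)}+tb^{(j)}\mid t\in\NN\}$. By Proposition~\ref{pr:periods}, the periods $p(w)$ attached to $X$ and $\ell_j$ have a common multiple $p_j\ge1$. Put $v_j=p_jb^{(j)}$. Then, for each fixed $w\in\ZZ^d$,
\begin{equation}\label{eq:common}
X(y+w+v_j)=X(y+w)\qquad\text{for all but finitely many }y\in\ell_j .
\end{equation}

Let $K=\max_jK_j$. By Lemma~\ref{le:inner}, there is a level $n$ such that every $\ell_j$ has infinitely many $(n,K)$-inner points. For each $j$, choose a type $\theta_j$ such that infinitely many of these points lie in boxes of level $n$ and type $\theta_j$.

These boxes have bounded diameter. So \eqref{eq:common} shows that $X$ is $v_j$-periodic inside those of them that are far enough along $\ell_j$. By (T), $X$ is then $v_j$-periodic inside \emph{every} box of level $n$ and type $\theta_j$.

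There are indices $i<j$ with $\theta_i=\theta_j$. Some box of level $n$ with this type contains $\B(x,K)$ for a point $x\in\ell_j$. Hence $X$ is $v_i$-periodic inside $\B(x,K_j)$. This contradicts $x\in Z_j$.
\end{proof}

The next lemma is a variant of Muchnik's criterion in which nothing is required near the coordinate hyperplanes. The proof is his induction on borders \cite{Muchnik}, which is also used in \cite{DR}.

\begin{lemma}\label{le:muchnik}
Let $X\subseteq\NN^d$ have definable sections, and let $V$ be a finite set of vectors with positive coordinates. Suppose that for every $K$ there is $H\ge K$ such that, whenever $\min_ix_i\ge H$, either $\B(x,K)$ is disjoint from $X$, or $X$ is $v$-periodic inside $\B(x,K)$ for some $v\in V$. Then $X$ is definable.
\end{lemma}

\begin{proof}
We use induction on the size of $V$. If $V$ is empty, then $X$ is contained in finitely many hyperplanes $x_i=c$, so it is definable. Otherwise choose $v\in V$ and put
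$$E=\{y\in X\mid y-v\notin X\},\qquad F=\{y\in X\mid y+v\notin X\}.$$
The sections of $E$ and $F$ are Boolean combinations of translates of sections of $X$, so they are definable.

If $\B(x,K+\|v\|)$ is disjoint from $X$, or if $X$ is $v$-periodic inside it, then $E$ and $F$ are disjoint from $\B(x,K)$. If $X$ is $v'$-periodic inside $\B(x,K+\|v\|)$ for another $v'\in V$, then $E$ and $F$ are $v'$-periodic inside $\B(x,K)$. Thus $E$ and $F$ satisfy the hypothesis with $V\setminus\{v\}$, and they are definable.

Finally, for every $x$ the sequence $x,x-v,x-2v,\dots$ eventually leaves $\NN^d$. Therefore
$$x\in X\iff\exists k\ge0\ \bigl(x-kv\in E\ \wedge\ \forall j\,(1\le j\le k\Rightarrow x-jv\notin F)\bigr).$$
As $v$ is a constant vector, this is a Presburger definition of $X$.
\end{proof}

We can now prove Theorem~\ref{th:main} for a single pair of systems, by induction on $d$. The case $d=1$ is Proposition~\ref{pr:dimone}. For $d\ge2$, the sections of a doubly recognizable set $X$ are doubly recognizable, hence definable. By Proposition~\ref{pr:local} and Lemma~\ref{le:muchnik}, $X$ is definable.\qed

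\subsection{Proof of Theorem~\ref{th:main} in the general case}

The $i$-th coordinate now has sort $i$, and coordinates of different sorts cannot be compared. We again use induction on $d$, the case $d=1$ being known. Let $X\subseteq\NN^d$ be doubly recognizable. Its sections are definable by induction.

Let $I$ be the set of sorts $j$ for which there is a doubly recognizable, non-decreasing, unbounded function $\psi_j$ from the integers of sort $1$ to the integers of sort $j$. The identity shows that $1\in I$.

\medskip
\noindent\emph{First case: $I=\{1,\dots,d\}$.}
The points $(y,\psi_j(y))$ with $y\ge1$ and $\psi_j(y)>\psi_j(y-1)$ form a doubly recognizable chain. By Lemma~\ref{le:chain}, there is a doubly recognizable ray $\{(a_j+tb_j,\,a'_j+tb'_j)\mid t\in\NN\}$, whose coordinates have sorts $1$ and $j$. For each $r\in\NN^d$ with $r_j<b'_j$ for all $j$, put
$$X^{r}=\{(a_j+t_jb_j)_{1\le j\le d}\mid t\in\NN^d,\ (a'_j+r_j+t_jb'_j)_{1\le j\le d}\in X\}.$$
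This set is doubly recognizable, and all its coordinates have sort $1$. So it is definable by the case already proved.

The part of $X$ where $x_j\ge a'_j$ for all $j$ is a finite union of images of the sets $X^r$ under affine maps with rational coefficients. The rest of $X$ lies in finitely many sections. Hence $X$ is definable.

\medskip
\noindent\emph{Second case: the complement $J$ of $I$ is not empty.}
View $X$ as a subset of $\NN^I\times\NN^J$. For $x\in\NN^I$, write $X[x]=\{z\in\NN^J\mid(x,z)\in X\}$. Let $\phi(x,x')$ be the lexicographically least point at which $X[x]$ and $X[x']$ differ, and put $\phi(x,x')=0$ if they are equal. This function is doubly recognizable. For $j\in J$, so is the non-decreasing function
$$y\mapsto\max\{\phi_j(x,x')\mid x_i\le\psi_i(y)\text{ and }x'_i\le\psi_i(y)\text{ for all }i\in I\}.$$
Since $j\notin I$, this function is bounded. So $\phi$ has finite range.

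Two different fibres $X[x]$ differ at a point of this range, so there are only finitely many fibres. Thus $X$ is a finite union of products
$$\{x\in\NN^I\mid X[x]=X[x^0]\}\times X[x^0].$$
Both factors are doubly recognizable and have dimension less than $d$. They are definable by induction, and so is $X$.\qed

\subsection{Proof of Corollary~\ref{co:morphic}}

Let $W=\lim_n\mu^n(a)$, where the side lengths of $\mu^n(a)$ have growth rates $\alpha_1,\dots,\alpha_d$. By Theorem~\ref{th:main}, it suffices to find systems $S_i$ of growth rate $\alpha_i$ in which every set $W^{-1}(c)$ is recognizable. We use the numeration of Dumont and Thomas \cite{DT} on each axis.

Let $\mu_i(c)$ be the row of $\mu(c)$ through the origin in direction $i$. The restriction of $W$ to the $i$-th axis is a fixed point of the substitution $\mu_i$. Consider the automaton with initial state $a$ in which the digit $j$ leads from $c$ to the letter of $\mu_i(c)$ at position $j$, for $0\le j<|\mu_i(c)|$. Let $S_i$ be the language of the labels of the paths from $a$ that do not begin with $0$.

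The paths of length $n$ from $a$, in lexicographic order, correspond to the positions of $\mu_i^n(a)$. So $S_i$ has growth rate $\alpha_i$. Moreover, with $0$ as padding symbol, suppose that $x_i$ is at position $j_i$ in the image of the letter at $x'_i$ on the $i$-th axis. Then the representation of $x_i$ is that of $x'_i$ followed by $j_i$.

The $i$-th side length of $\mu(W(x'))$ depends only on $x'_i$. Hence $W(x)$ is the letter of $\mu(W(x'))$ at position $(j_1,\dots,j_d)$. Consider the automaton in which the tuple $(j_1,\dots,j_d)$ leads from $c$ to the letter of $\mu(c)$ at that position. Started from $a$, it reaches the state $W(x)$ after reading the representations of the coordinates of $x$. So every $W^{-1}(c)$ is $(S_1,\dots,S_d)$-recognizable.\qed

\section{Related works}\label{sec:related}

\subsection{The logical approach}

Muchnik \cite{Muchnik} characterized the definable sets by local periodicity and the definability of sections. Michaux and Villemaire \cite{MV} proved that if $X\subseteq\NN^d$ is not definable, then some subset of $\NN$ that is not ultimately periodic is definable in $\langle\NN;=,+,X\rangle$. Such results reduce Theorem~\ref{th:CS}, and its Pisot versions \cite{PB,Bes}, to dimension one.

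The idea of applying the one-dimensional theorem to sets defined from $X$ comes from these works. In our setting the formulas may use only the order and congruences. They cannot quantify over periods, and so they give no uniformity. Propositions~\ref{pr:periods} and~\ref{pr:local} recover this uniformity from the automata themselves. The comparison of two linear recurrences by Baker's theorem, in Step~3 of Proposition~\ref{pr:periods}, is due to Mignotte \cite{Mignotte}.

\subsection{The dynamical approach}

Durand \cite{Durand08} gave a proof of Theorem~\ref{th:CS} based on $\NN^d$-subshifts. Cortez and Durand \cite{CD} showed that two self-similar tiling systems with a common non-periodic factor have multiplicatively dependent stretching factors. Their tilings are repetitive, but the tiles may have general shapes. Corollary~\ref{co:morphic} is restricted to rectangular shapes and needs no recurrence assumption. It therefore covers words with defects along lines and hyperplanes, which are the words for which Presburger definability differs from periodicity.

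\subsection{Sets recognizable in all systems}

Charlier, Lacroix and Rampersad \cite{CLaR} determined the subsets of $\NN^d$ that are recognizable in \emph{every} abstract numeration system: they are the sets recognizable in unary. For two independent systems $S$ and $T$ of exponential growth, Theorem~\ref{th:main} places the doubly recognizable sets between this class and the class of definable sets.

\subsection{Final comments}

By Corollary~\ref{co:morphic} and the complexity theorem of \cite{DR}, a word generated by two independent $d$-dimensional morphisms has only $\mathcal O(n^{d-1})$ blocks of size $n$ that occur infinitely often.

Our proof uses exponential growth in Lemma~\ref{le:cells}, and it says nothing about systems of polynomial growth. It uses the second system only through Proposition~\ref{pr:dimone} and in Step~3 of Proposition~\ref{pr:periods}. This suggests a question about a single system $S$, which we leave open. If $X$ is $S$-recognizable but not definable, can one always define, from $X$, the order and congruences, a subset of $\NN$ that is not ultimately periodic?

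\end{document}
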